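\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,enumerate}

\newcommand{\defi}[1]{\textsf{#1}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\isom}{\simeq}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sol}{Sol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Graphs and abelian groups]{Abelian groups are complete after exactly one jump}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how close the countable abelian groups come to being complete for degree spectra. From each countable graph $\Gamma$ we build a torsion-free abelian group such that an oracle $X$ computes a copy of the group if and only if $X'$ computes a copy of $\Gamma$. In particular, every jump spectrum is the jump spectrum of a torsion-free abelian group. The jump cannot be removed: there is a graph, and hence a field, whose degree spectrum is not that of any abelian group, torsion-free or not. Both theorems rest on one lemma, which computes a copy of an abelian group from information that is available only in the limit.
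\end{abstract}

\maketitle

\section{Introduction}

\subsection{From graphs to abelian groups}

For a countably infinite structure $M$, let $\Spec M$ be the set of oracles that compute a copy of $M$ (see Section~\ref{S:cmt}). Let $X'$ denote the Turing jump of $X$. By amalgamating groups of finite rank, we will prove the following.

\begin{theorem}\label{T:one jump}
To each countably infinite graph $\Gamma$ one can attach a countable torsion-free abelian group $G(\Gamma)$ with the following properties.
\begin{enumerate}[\upshape (a)]
\item For every oracle $X$,
\[
 X\in\Spec G(\Gamma)\iff X'\in\Spec\Gamma .
\]
Both implications are uniform in $X$ and in an index for the given copy.
\item We have $G(\Gamma)\isom G(\Delta)$ if and only if $\Gamma\isom\Delta$.
\end{enumerate}
\end{theorem}

The \defi{jump spectrum} of $M$ is $\{\deg X' : X\in\Spec M\}$. At this level, abelian groups are as general as arbitrary structures:

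\begin{corollary}\label{C:jump spectra}
Every automorphically nontrivial countable structure has the same jump spectrum as some torsion-free abelian group.
\end{corollary}

\subsection{The jump cannot be removed}

Our second theorem shows that Theorem~\ref{T:one jump} is optimal, even if torsion is allowed.

\begin{theorem}\label{T:no jump}
There is a countable graph whose spectrum is not the spectrum of any abelian group.
\end{theorem}

The reason is a closure property of the spectra of abelian groups. Call a set $\mathcal S$ of oracles \defi{$\Sigma^0_2$-trivial} if every subset of $\omega$ that is $\Sigma^0_2$ relative to each member of $\mathcal S$ is $\Sigma^0_2$.

\begin{theorem}\label{T:closure}
Let $G$ be a countably infinite abelian group whose spectrum is $\Sigma^0_2$-trivial. If $X\in\Spec G$, and $Y$ satisfies $Y\ge_T\emptyset'$ and $Y'\ge_T X^{(\omega)}$, then $Y\in\Spec G$.
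\end{theorem}

In Section~\ref{S:cuts} we show that this property fails for a structure built from a dense set of rational numbers.

\subsection{Computable model theory}

Hirschfeldt, Khoussainov, Shore, and Slinko \cite{HKSS} call a class of structures \emph{complete} if it reproduces the degree spectra, computable dimensions, and degree spectra of relations of arbitrary structures. They proved this for graphs, lattices, integral domains, and $2$-step nilpotent groups, among others. Miller, Poonen, Schoutens, and Shlapentokh \cite{MPSS} added fields, by means of a computable functor. Linear orders, Boolean algebras, and trees are not complete, because of restrictions on their spectra found by Richter \cite{Ric}.

Abelian groups have been harder to place. The authors of \cite{MPSS} include them in neither list, and point to an announcement of Goncharov that a computable abelian group has computable dimension $1$ or $\omega$. That statement does not concern spectra. Richter's restrictions do not apply, since every cone of degrees is the spectrum of an abelian group. In fact, the evidence has suggested that abelian groups can do a great deal:
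\begin{itemize}
\item Paolini and Shelah \cite{PS} proved that torsion-free abelian groups are Borel complete, answering a question of Friedman and Stanley \cite{FS}. Laskowski and Ulrich \cite{LU} gave another proof.
\item Melnikov \cite{Mel} realized the non-low degrees as the spectrum of a torsion-free abelian group. Andersen, Kach, Melnikov, and Solomon \cite{AKMS} constructed such groups with prescribed jump degrees.
\item Crittenden and Harrison-Trainor \cite{CHT} recently revisited Borel completeness, and constructed a torsion-free abelian group whose spectrum consists of the noncomputable degrees.
\end{itemize}

Theorems \ref{T:one jump} and~\ref{T:no jump} settle the position of the class with respect to spectra. The least $n$ such that every set $\{X: X^{(n)}\in\Spec\Gamma\}$ is the spectrum of an abelian group is $n=1$. Part~(b) of Theorem~\ref{T:one jump} recovers the theorem of Paolini and Shelah, and part~(a) gives it an optimal effective form. To our knowledge, Theorems \ref{T:one jump}(a), \ref{T:no jump}, and~\ref{T:closure} are new.

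\begin{remark}
We do not characterize all spectra of abelian groups. The example in \cite{CHT} shows that not all of them have the form in Theorem~\ref{T:one jump}(a).
\end{remark}

\subsection{Structure of the paper}

Section~\ref{S:notation} fixes notation. Section~\ref{S:lifting} proves the lemma that removes a jump, and discusses the origins of our methods. Section~\ref{S:blocks} introduces the groups of finite rank from which Section~\ref{S:construction} assembles $G(\Gamma)$. Section~\ref{S:inverse} recovers $\Gamma$ from $G(\Gamma)$, and Section~\ref{S:computability} proves Theorem~\ref{T:one jump}. Sections \ref{S:arbitrary} and~\ref{S:cuts} prove Theorems \ref{T:closure} and~\ref{T:no jump}; they are independent of Sections \ref{S:blocks}--\ref{S:computability}. Section~\ref{S:consequences} draws consequences. The appendix contains three facts about abelian groups.

\section{Notation and definitions}\label{S:notation}

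\subsection{Graphs}

Graphs are symmetric and irreflexive. For vertices $u,v$, let $\kappa(u,v)$ be $1$ if $u=v$, be $2$ if $u$ and $v$ are adjacent, and be $3$ otherwise.

\subsection{Abelian groups}

All groups are abelian. We write $\la\bar c\ra$ for the subgroup generated by a tuple $\bar c$. For a finite set $V$, let $\Z V$ and $\Q V$ be the free $\Z$-module and the $\Q$-vector space on $V$. If $\Z V\subseteq A\subseteq\Q V$ and $p$ is prime, let $A_{(p)}=\Z_{(p)}A$. Then $A=\bigcap_p A_{(p)}$.

Finitely generated groups are given by finite presentations. Equality of elements, membership in a finitely generated subgroup, orders of elements modulo such a subgroup, and injectivity of homomorphisms are then computable. An \defi{extension} of a presented group $B$ is a presented group whose list of generators begins with that of $B$, such that the map on generators defines an embedding of $B$.

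\begin{definition}
For a tuple $\bar c$ in a group $G$, let $T(\bar c)$ be the set of pairs $(B,\bar b)$ such that $B$ is a finitely generated group, $\bar b$ is a tuple in $B$, and some embedding $B\to G$ sends $\bar b$ to $\bar c$.
\end{definition}

We view $T(\bar c)$ as a subset of $\omega$. For the empty tuple, $T(\emptyset)$ is the set of finitely generated groups that embed in $G$.

\subsection{Computable model theory}\label{S:cmt}

Languages are computable. We put $X\in\Spec M$ if $X$ computes the atomic diagram of a structure isomorphic to $M$ with domain $\omega$. A structure is \defi{automorphically trivial} if it has a finite subset such that all permutations fixing that subset pointwise are automorphisms. For other structures, in particular for infinite groups, the degrees of the members of $\Spec M$ are exactly the degrees of the copies of $M$ \cite[Theorem~4.1]{Kni}. We use two published results about an automorphically nontrivial countable structure $M$.
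\begin{itemize}
\item There is a graph $\Gamma$ with $\Spec\Gamma=\Spec M$ \cite[Theorem~3.1]{HKSS}.
\item There is an automorphically nontrivial structure with spectrum $\{Z : Z\ge_T X' \text{ for some }X\in\Spec M\}$ \cite{SS,Mon}.
\end{itemize}
Let $W^Y_e$ be the $e$th $Y$-c.e.\ set, and let $W^Y_{e,i}=\{y:\la i,y\ra\in W_e^Y\}$ be its $i$th section.

\section{Removing a jump}\label{S:lifting}

\subsection{Demands and menus}

Let $G$ be a group with domain $\omega$, let $\bar c=(c_1,\dots,c_k)$ be a tuple in $G$, and let $C=\la\bar c\ra$. A \defi{demand} $\tau$ is a symbol of one of the following three kinds. Each has a set of solutions in $G$.
\begin{enumerate}[\upshape (1)]
\item For $n\in G$, the demand $[n]$ has $\Sol(\bar c,\tau)=\{n\}$.
\item The demand $[\infty]$ has $\Sol(\bar c,\tau)=\{a : a \text{ has infinite order modulo } C\}$.
\item For a prime $p$ and $\bar m\in\Z^k$, the demand $[p,\bar m]$ has $\Sol(\bar c,\tau)=\{a\notin C: pa=\sum m_jc_j\}$.
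\end{enumerate}

\begin{definition}
A \defi{menu} for $(\bar c,\tau)$ is a sequence $a_0,a_1,\dots$ in $\Sol(\bar c,\tau)$, with repetitions allowed. If $\tau$ is of the third kind, we also require that for each $a\in\Sol(\bar c,\tau)$ there be an $i$ with $T(\bar c,a)=T(\bar c,a_i)$.
\end{definition}

For the second kind of demand, a single solution is enough. Both of our main theorems depend on this.

\subsection{The main lemma}

\begin{lemma}\label{L:lifting}
Let $G$ be a group with domain $\omega$, and let $Y$ be an oracle. Suppose that there are total $Y'$-computable functions $a(\bar c,\tau,i)$ and $e(\bar c,\tau)$ such that, whenever $\Sol(\bar c,\tau)\ne\emptyset$, the sequence $(a(\bar c,\tau,i))_{i\in\omega}$ is a menu for $(\bar c,\tau)$ and
\[
 T\bigl(\bar c,a(\bar c,\tau,i)\bigr)=W^Y_{e(\bar c,\tau),i}\qquad\text{for all }i.
\]
Then $Y\in\Spec G$. A copy is obtained uniformly from indices for $a$ and $e$ and a $Y$-c.e.\ index for $T(\emptyset)$.
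\end{lemma}

\begin{proof}
The set $T(\emptyset)$ is $Y$-c.e., being a projection of $T(n)$ for any $n\in G$. By the limit lemma, fix $Y$-computable approximations $a_t$ and $e_t$ converging pointwise to $a$ and $e$.

\emph{Records.}
We build a $Y$-computable chain of extensions $0=B_0\subseteq B_1\subseteq\cdots$. At stage $s$ we also have a \defi{record}, initially empty. It is a finite list of \defi{levels} $(b_j,\tau_j,e_j,i_j)$, in which $b_j\in B_s$, $\tau_j$ is a demand, and $e_j,i_j\in\omega$. We maintain
\begin{equation}\label{E:invariant}
 B_s\in T(\emptyset),\qquad (B_s,b_1,\dots,b_j)\in W^Y_{e_j,i_j}\quad\text{for every level }j .
\end{equation}
For a given record, define recursively
\[
 c_j=a(c_1,\dots,c_{j-1},\tau_j,i_j),\qquad c^t_j=a_t(c^t_1,\dots,c^t_{j-1},\tau_j,i_j).
\]
Level $j$ is \defi{valid} if $e_k=e(c_1,\dots,c_{k-1},\tau_k)$ for all $k\le j$. It is \defi{$t$-valid} if $e_k=e_t(c_1^t,\dots,c_{k-1}^t,\tau_k)$ for all $k\le j$. For a fixed record these notions agree for all large $t$.

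\emph{The next demand.}
Given $B_s$ and $\bar b=(b_1,\dots,b_\ell)$, we define a demand $\tau$, and say which elements $b$ of an extension of $B_s$ are \defi{acceptable}.

If $\ell=2n$, let $\tau=[n]$, and let every $b$ be acceptable. If $\ell$ is odd and $B_s=\la\bar b\ra$, let $\tau=[n]$ with $n=0$, and again let every $b$ be acceptable. Otherwise let $x$ be the first generator of $B_s$ outside $\la\bar b\ra$, and let $N$ be its order modulo $\la\bar b\ra$.
\begin{itemize}
\item If $N=\infty$, let $\tau=[\infty]$. Call $b$ acceptable if $x$ has finite order modulo $\la\bar b,b\ra$.
\item If $N<\infty$, let $p$ be the least prime dividing $N$. Only $b=(N/p)x$ is acceptable. Let $\tau=[p,\bar m]$, where $\bar m$ is the first tuple with $pb=\sum m_jb_j$.
\end{itemize}

\emph{Stage $s$.}
For each $t\ge s$, let $\ell$ be the number of $t$-valid levels of the current record, let $\tau$ be the next demand for $B_s$ and $b_1,\dots,b_\ell$, and let $e^*=e_t(c_1^t,\dots,c_\ell^t,\tau)$. Search for some $t\ge s$, some $i$, an extension $B$ of $B_s$, and an acceptable $b\in B$, such that \eqref{E:invariant} holds for $B$ and the record consisting of the first $\ell$ levels followed by $(b,\tau,e^*,i)$. This condition is $Y$-c.e. When it is met, adopt that record and put $B_{s+1}=B$.

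\emph{The search halts.}
We first claim that $W^Y_{e_j,i_j}=T(c_1,\dots,c_j)$ for each valid level $j$. By induction and \eqref{E:invariant}, some embedding $B_s\to G$ sends $b_1,\dots,b_{j-1}$ to $c_1,\dots,c_{j-1}$. If $\tau_j$ is of the second or third kind, then $B_s$ contains the element $x$ that gave rise to it, and the image of $x$ or of $(N/p)x$ is a solution. So $\Sol(c_1,\dots,c_{j-1},\tau_j)\neq\emptyset$ in every case, and the claim follows from the hypothesis.

Now take $t$ so large that $\ell$ is the number of valid levels, $c^t_j=c_j$ for $j\le\ell$, and $e^*=e(\bar c,\tau)$. Choose an embedding $\iota\colon B_s\to G$ with $\iota(\bar b)=\bar c$. As before, $\Sol(\bar c,\tau)\ne\emptyset$. Let $(a_i)$ be the given menu. It suffices to find $i$, an extension $B$, and an acceptable $b$ with $(B,\bar b,b)\in T(\bar c,a_i)$, since the other parts of \eqref{E:invariant} then follow from the claim.
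\begin{itemize}
\item If $\tau=[n]$, let $B$ be a presentation of $\iota(B_s)+\la n\ra$, and let $b$ correspond to $n$.
\item If $\tau=[p,\bar m]$, let $B=B_s$ and $b=(N/p)x$. Then $\iota(b)\in\Sol(\bar c,\tau)$, so $T(\bar c,\iota(b))=T(\bar c,a_i)$ for some $i$.
\item If $\tau=[\infty]$, let $B=B_s$, and write $B=B^\circ\oplus F$ as in Lemma~\ref{L:split}. Let $b$ be a primitive element of $F$ such that the $F$-component of $x$ is a multiple of $b$. Then $b$ is acceptable. By Lemma~\ref{L:split}, there is an embedding $B\to G$ that agrees with $\iota$ on $B^\circ$ and sends $b$ to $a_0$.
\end{itemize}

\emph{Each level is eventually permanent.}
Suppose that the levels below $j$ are permanent from some stage on. They are $t$-valid for arbitrarily large $t$, so they are valid. The next demand for $B_s$ and $b_1,\dots,b_{j-1}$ is the same symbol $\tau$ for all large $s$, since the maps $B_s\to B_{s+1}$ are injective and preserve the order of the generators. For large $s$ and all $t\ge s$, the approximations at time $t$ to $c_1,\dots,c_{j-1}$, to the values of $e$ at the levels below $j$, and to $e(c_1,\dots,c_{j-1},\tau)$ are correct. From then on the record always has a $j$th level. If that level is ever replaced, its replacement is $t$-valid for all later $t$, and so is permanent.

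\emph{The isomorphism.}
Let $B=\bigcup B_s$, and let $b_j$ and $c_j$ now refer to the permanent levels. These levels are valid, so $b_j\mapsto c_j$ defines an embedding of $\la b_1,b_2,\dots\ra$ in $G$. It is surjective because $c_{2n+1}=n$.

Suppose that $x$ is the first generator of $B$ outside $\la b_1,b_2,\dots\ra$. Level $j$ is created at stage $j-1$ or later. Hence, for all large even $j$, the demand $\tau_j$ was defined using $x$. After one such level, $x$ has finite order modulo $\la b_1,\dots,b_j\ra$. Each further such level strictly decreases that order, which is impossible. Thus $B\isom G$.

Finally, $Y$ decides equality of words in the generators of $B$, so it computes a copy of $B$ with domain $\omega$.
\end{proof}

\subsection{Related work}

Lemma~\ref{L:lifting} belongs to the family of strong jump inversion theorems, for which Calvert et al.\ \cite{CF} give a general framework. Redefining the image of a free generator is a standard device in computable abelian group theory; compare Dobritsa \cite{Dob}.

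The amalgamation in Section~\ref{S:blocks} follows an idea of Laskowski and Ulrich \cite{LU}, who amalgamate modules with distinguished submodules so that the submodules cover the vectors that are not in a chosen basis. We amalgamate the groups themselves, and encode both the basis and the relations by \emph{failure} of divisibility, which is a $\Sigma^0_2$ condition. Melnikov \cite{Mel} used such conditions for completely decomposable groups. The chains in Section~\ref{S:construction} are Fra\"iss\'e sequences in the sense of Kubi\'s \cite{Kub}.

The forcing in Lemma~\ref{L:trivial} is of the kind used by Knight \cite{Kni}. Lemma~\ref{L:dense set} is a dense analogue of the construction of a $\Delta^0_2$ set that is not limitwise monotonic \cite{KNS}.

\section{Blocks}\label{S:blocks}

Fix a computable partition of the primes into infinite sets $P_{j,r}$, for $j\in\{0,1,2,3\}$ and $r\ge1$. A prime in $P_{j,r}$ has \defi{level} $r$. Let $P_j=\bigcup_rP_{j,r}$.

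\begin{definition}
A nonzero element $g$ of a torsion-free group is \defi{$j$-thin} if only finitely many of the prime powers $p^k$ with $p\in P_j$ and $k\ge 1$ divide $g$.
\end{definition}

This property is unchanged on replacing $g$ by a nonzero rational multiple in the group, or on passing to a pure subgroup containing $g$.

Consider a finite set $V$ in which some of the $2$-element subsets are given a color $1$, $2$, or $3$. The \defi{marked vectors} of color $0$ are the elements of $V$. For $j\in\{1,2,3\}$, the marked vectors of color $j$ are the sums $u+v$ for which $\{u,v\}$ has color $j$.

\begin{definition}
A \defi{block} is such a set $V$ together with a group $A$, where $\Z V\subseteq A\subseteq\Q V$, satisfying the following conditions.
\begin{enumerate}[\upshape (B1)]
\item We have $A_{(p)}=\Z_{(p)}V$ for every prime $p$ of level greater than $\#V$.
\item For each $j$, a nonzero element of $A$ is $j$-thin if and only if it is a rational multiple of a marked vector of color $j$.
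\end{enumerate}
An \defi{embedding} $(V,A)\to(V',A')$ is an injection $V\to V'$ under which the coloring of $V'$ restricts to that of $V$ and $A'\cap\Q V=A$.
\end{definition}

The next lemma makes chosen vectors non-thin without disturbing the others. Let $\|w\|$ be the largest absolute value of a coordinate of $w$.

\begin{lemma}\label{L:fill}
Let $\#V=r$, and let $\Z V\subseteq A^\circ\subseteq\Q V$. Suppose that $A^\circ_{(p)}=\Z_{(p)}V$ for all primes $p$ of level at least $r$. Let $\Omega$ be a set of pairs $(j,w)$ with $0\ne w\in\Z V$. Choose distinct primes $p(j,w)\in P_{j,r}$ with $p(j,w)>2\|w\|$, and put
\[
 A=A^\circ+\sum_{(j,w)\in\Omega}\Z[1/p(j,w)]\,w .
\]
\begin{enumerate}[\upshape (i)]
\item The group $A$ satisfies \textup{(B1)}. If $(j,w)\in\Omega$, then $w$ is not $j$-thin in $A$.
\item If $V_1\subseteq V$, and no $(j,w)\in\Omega$ has $w\in\Q V_1$, then $A\cap\Q V_1=A^\circ\cap\Q V_1$.
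\item Fix $j$. Let $d$ be an element of $V$ or a sum of two distinct elements of $V$. If no $(j,w)\in\Omega$ has $w\in\Q d$, then every prime in $P_j$ that divides $d$ in $A$ divides $d$ in $A^\circ$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $p=p(j,w)$, then $A_{(p)}=\Z_{(p)}V+\Q w$. For every other prime, $A_{(p)}=A^\circ_{(p)}$. This gives (i), and reduces (ii) and (iii) to a check at primes $p=p(j,w)$.

Let $\varphi$ be a coordinate function or a difference of two coordinate functions, with $\varphi(w)\ne0$. Then $\varphi(w)$ is a unit in $\Z_{(p)}$. So if $y\in\Z_{(p)}V$ and $\varphi(y+\lambda w)=0$, then $\lambda\in\Z_{(p)}$. Thus
\[
 A_{(p)}\cap\ker\varphi\subseteq\Z_{(p)}V=A^\circ_{(p)}.
\]
For (ii), take $\varphi$ to be a coordinate outside $V_1$. For (iii), the assumption $w\notin\Q d$ lets us choose $\varphi$ with $\varphi(d)=0$. Since $d/p\notin\Z_{(p)}V$, it follows that $d/p\notin A$.
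\end{proof}

\begin{lemma}[One-point extension]\label{L:point}
Let $(V,A)$ be a block, let $V'=V\sqcup\{z\}$, and extend the coloring by coloring some of the pairs $\{v,z\}$. Then there is a block $(V',A')$ with this coloring such that $V\subseteq V'$ is an embedding.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{L:fill} to $A^\circ=A\oplus\Z z$. Let $\Omega$ consist of the pairs $(j,w)$ such that $w\in\Z V'$ is outside $\Q V$ and is not a rational multiple of a marked vector of color $j$. By (ii), the resulting group $A'$ satisfies $A'\cap\Q V=A$, so (B2) holds for elements of $\Q V$. A marked vector of color $j$ outside $\Q V$ has $z$-coordinate $1$, so no prime divides it in $A^\circ$. By (iii), it is $j$-thin in $A'$. By (i), only multiples of these vectors are $j$-thin outside $\Q V$.
\end{proof}

\begin{lemma}[Amalgamation]\label{L:amalgam}
Let $(V_0,A_0)$ embed in $(V_1,A_1)$ and in $(V_2,A_2)$. Arrange that $V_1\cap V_2=V_0$, and give $V=V_1\cup V_2$ the union of the two colorings. Then there is a block $(V,A)$ such that both inclusions $V_k\subseteq V$ are embeddings.
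\end{lemma}

\begin{proof}
If $V$ equals $V_1$ or $V_2$, use the corresponding block. Otherwise $\#V$ exceeds both $\#V_1$ and $\#V_2$, so Lemma~\ref{L:fill} applies to $A^\circ=A_1+A_2$. We have
\[
 A^\circ\cap\Q V_1=A_1+(A_2\cap\Q V_0)=A_1,
\]
and likewise $A^\circ\cap\Q V_2=A_2$. Let $\Omega$ consist of all $(j,w)$ with $w\in\Z V$ outside $\Q V_1\cup\Q V_2$. By (ii), $A\cap\Q V_k=A_k$ for $k=1,2$, so (B2) holds on $\Q V_1\cup\Q V_2$. Outside this set there are no marked vectors, and by (i) there are no thin elements.
\end{proof}

We make both constructions effective. Bases are initial segments of $\omega$, new basis elements are listed after those of $V$ or $V_1$, and the primes $p(j,w)$ are chosen by a fixed algorithm.

Starting from the zero block, close under these two constructions, identity maps, and composition, applying amalgamation to embeddings already obtained. Call the resulting blocks and embeddings \defi{standard}. We regard each of them as given by the finite history of its construction. Then the standard blocks and embeddings can be listed effectively, and from a standard block $(V,A)$ one can compute a c.e.\ index for $A\subseteq\Q V$.

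\section{Construction of the group}\label{S:construction}

\subsection{Construction}

Let $\Gamma$ be a countably infinite graph. A \defi{$\Gamma$-block} is a standard block $(V,A)$ with a map $\lambda\colon V\to\Gamma$ such that
\[
 \kappa(\lambda(u),\lambda(v))=j\quad\text{whenever $\{u,v\}$ has color $j$.}
\]
A \defi{morphism} of $\Gamma$-blocks is a standard embedding that preserves $\lambda$. Amalgamation colors no new pairs, so the amalgam of two morphisms is again a $\Gamma$-block.

A chain of morphisms $0=A_0\to A_1\to\cdots$ is \defi{generic} if, for each $k$ and each morphism $f\colon A_k\to A$, there are $l\ge k$ and a morphism $g\colon A\to A_l$ such that $gf$ is the chain map $A_k\to A_l$.

\begin{lemma}\label{L:generic}
From a copy of $\Gamma$ one can uniformly compute a generic chain whose maps are inclusions of bases. Any two generic chains have isomorphic unions.
\end{lemma}

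\begin{proof}
List the pairs $(k,f)$ as the chain is built, so that each is treated at some step $l\ge k$. At that step, let $A_{l+1}$ be the amalgam of the chain map $A_k\to A_l$ and $f$.

Now let $(A_k)$ and $(A'_k)$ be generic. Start with the identity $A_0\to A'_0$. Given a morphism $f\colon A_k\to A'_m$, genericity of the first chain gives $g\colon A'_m\to A_l$ with $gf$ a chain map. Genericity of the second chain then gives $f'\colon A_l\to A'_{m'}$ with $f'g$ a chain map. We may take $l>k$ and $m'>m$. Repeating this yields mutually inverse maps between the unions.
\end{proof}

Define $G(\Gamma)$ to be the union of a generic chain. Let $V_\Gamma$ be the union of the bases, with its coloring and its map $\lambda\colon V_\Gamma\to\Gamma$. An isomorphism $\Gamma\to\Delta$ turns a generic chain for $\Gamma$ into one for $\Delta$. Hence the isomorphism type of $G(\Gamma)$ depends only on that of $\Gamma$.

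\subsection{Properties}

\begin{lemma}\label{L:properties}
\hfill
\begin{enumerate}[\upshape (i)]
\item The $j$-thin elements of $G(\Gamma)$ are its nonzero elements that are rational multiples of marked vectors of color $j$.
\item The map $\lambda$ is surjective. In particular, $G(\Gamma)$ has infinite rank.
\item Let $u,v\in V_\Gamma$, possibly equal, and let $j=\kappa(\lambda(u),\lambda(v))$. Then there is $z\in V_\Gamma$ such that $\{u,z\}$ has color $1$ and $\{z,v\}$ has color $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $A_k$ is pure in $G(\Gamma)$, so (i) follows from (B2). For (ii), apply genericity to a one-point extension of $A_0$ with the desired label. For (iii), choose $A_k$ containing $u$ and $v$. Take its one-point extension with the two indicated pairs colored and with $\lambda(z)=\lambda(u)$. (If $u=v$, the pairs coincide and $j=1$.) This is a $\Gamma$-block, and genericity applies again.
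\end{proof}

\section{Construction of the inverse}\label{S:inverse}

Let $H\isom G(\Gamma)$, and let $H_j$ be the set of $j$-thin elements of $H$. For $x,y\in H_0$ and $j\in\{1,2,3\}$, write $x\sim_jy$ if
\[
 kw=mx+ny\quad\text{for some $w\in H_j$ and some nonzero integers $k,m,n$.}
\]
Write $R_j(x,y)$ if $x\sim_1z\sim_jy$ for some $z\in H_0$.

\begin{proposition}\label{P:inverse}
The relations $R_1,R_2,R_3$ partition $H_0^2$, and $R_1$ is an equivalence relation. The relation $R_2$ induces a graph on $H_0/R_1$ that is isomorphic to $\Gamma$.
\end{proposition}

\begin{proof}
We may take $H=G(\Gamma)$. By Lemma~\ref{L:properties}(i), each $x\in H_0$ is a rational multiple of a unique $v_x\in V_\Gamma$. If $kw=mx+ny$ with $w\in H_j$, then comparing supports shows that $\{v_x,v_y\}$ is a pair of color $j$. Conversely, for such a pair we may take $w=v_x+v_y$. So $x\sim_jy$ if and only if $\{v_x,v_y\}$ has color $j$. By the definition of a $\Gamma$-block and Lemma~\ref{L:properties}(iii),
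\[
 R_j(x,y)\iff\kappa(\lambda(v_x),\lambda(v_y))=j .
\]
Now use Lemma~\ref{L:properties}(ii).
\end{proof}

\section{Computability}\label{S:computability}

\begin{proposition}\label{P:decode}
If $X$ computes a copy $H$ of $G(\Gamma)$, then $X'$ uniformly computes a copy of $\Gamma$.
\end{proposition}

\begin{proof}
A nonzero $g$ lies in $H_j$ if and only if there is an $N$ such that $p^kh\ne g$ for all $h\in H$ and all prime powers $p^k>N$ with $p\in P_j$. This condition is $\Sigma^0_2$ in $X$. Hence the sets $H_j$ and the relations $R_j$ are c.e.\ in $X'$. Since the $R_j$ partition $H_0^2$, the oracle $X'$ decides which of them holds of a given pair from $H_0$. It can therefore list one representative of each $R_1$-class and compute $R_2$ on that list.
\end{proof}

\begin{proposition}\label{P:encode}
If $X'$ computes a copy of $\Gamma$, then $X$ uniformly computes a copy of $G(\Gamma)$.
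\end{proposition}

\begin{proof}
By Lemma~\ref{L:generic}, $X'$ computes the histories of the blocks $(V_k,A_k)$ in a generic chain. Its union $G$ is a subgroup of $\Q V_\Gamma$ with $G\cap\Q V_k=A_k$. Since $A_k$ is c.e.\ uniformly in its history, $X'$ decides membership in $G$. Use $X'$ to identify the domain of $G$ with $\omega$.

Let $\bar c$ be a tuple in $A_k$. For a pair $(B,\bar b)$, let $B^\circ$ be as in Lemma~\ref{L:split}. Since $G$ is torsion-free of infinite rank, that lemma shows that $(B,\bar b)\in T(\bar c)$ if and only if the following hold:
\begin{itemize}
\item $B$ is torsion-free;
\item $\bar b\mapsto\bar c$ defines an isomorphism $\la\bar b\ra\to\la\bar c\ra$;
\item the unique extension of this isomorphism to a map $B^\circ\to\Q V_k$ takes values in $A_k$.
\end{itemize}
The first two conditions are decidable, and the third is c.e., uniformly in the coordinates of $\bar c$ and the history of $A_k$. So $X'$ computes from $\bar c$ a c.e.\ index for $T(\bar c)$. Also, $T(\emptyset)$ is the set of finitely generated torsion-free groups.

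A demand of the third kind has at most one solution in $G$, and $X'$ decides whether it has one. The other demands always have solutions. Whenever there is a solution, let the menu be constant, equal to the first solution. Lemma~\ref{L:lifting} now applies with $Y=X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:one jump}]
Part (a) is Propositions \ref{P:decode} and~\ref{P:encode}. Part (b) follows from Lemma~\ref{L:generic} and Proposition~\ref{P:inverse}.
\end{proof}

\section{Arbitrary abelian groups}\label{S:arbitrary}

When torsion is present, a demand of the third kind can have infinitely many essentially different solutions. All but finitely many of them are described by $\Sigma^0_2$ conditions.

\begin{proposition}\label{P:menus}
Let $G$ be a group with domain $\omega$ whose spectrum is $\Sigma^0_2$-trivial. If $\Sol(\bar c,\tau)\neq\emptyset$, then there is a menu $(a_i)$ for $(\bar c,\tau)$ such that the sets $T(\bar c,a_i)$ are uniformly c.e.\ in $\emptyset'$.
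\end{proposition}

\begin{proof}
For any tuple $\bar d$, the statement $(B,\bar b)\in T(\bar d)$ says that there are images for the generators of $B$ that satisfy the relations, send $\bar b$ to $\bar d$, and kill no nonzero element. So $T(\bar d)$ is $\Sigma^0_2$ relative to every copy of $G$. By hypothesis it is $\Sigma^0_2$, that is, c.e.\ in $\emptyset'$. For demands of the first two kinds, any constant menu therefore works.

Let $\tau=[p,\bar m]$ and $C=\la\bar c\ra$. For $k\ge0$ and a tuple $\bar n$ of integers, let $S_{k,\bar n}$ be the union of the sets $T(\bar c,a)$ over all $a\in\Sol(\bar c,\tau)$ with
\[
 a\in \textstyle\sum n_jc_j+p^kG,\qquad a\notin C+p^{k+1}G .
\]
These two conditions are $\Sigma^0_1$ and $\Pi^0_1$ in any copy of $G$. So the single set $\{\la k,\bar n,y\ra:y\in S_{k,\bar n}\}$ is $\Sigma^0_2$ relative to every copy, and hence is c.e.\ in $\emptyset'$.

By Lemma~\ref{L:roots}(a), each nonempty $S_{k,\bar n}$ equals $T(\bar c,a)$ for some solution $a$. By Lemma~\ref{L:roots}(b), only finitely many of the sets $T(\bar c,a)$ with $a\in\Sol(\bar c,\tau)$ are missed in this way, and each of them is c.e.\ in $\emptyset'$. Use $\emptyset'$ to list the nonempty $S_{k,\bar n}$, and add these finitely many sets. With repetitions, this gives the required sequence.
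\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:closure}]
Replace $G$ by an $X$-computable copy. Given $(\bar c,\tau)$, the oracle $X^{(\omega)}$ decides whether $\Sol(\bar c,\tau)$ is empty. If it is not, search for an index $e$ such that:
\begin{itemize}
\item every section $W^{\emptyset'}_{e,i}$ equals $T(\bar c,a)$ for some $a\in\Sol(\bar c,\tau)$;
\item if $\tau$ is of the third kind, every such $T(\bar c,a)$ is a section.
\end{itemize}
This condition on $e$ is arithmetical in $X$, so $X^{(\omega)}$ can test it. Proposition~\ref{P:menus} shows that the search succeeds. For each $i$, the oracle $X^{(\omega)}$ can then find a solution $a_i$ with $T(\bar c,a_i)=W^{\emptyset'}_{e,i}$.

Since $Y\ge_T\emptyset'$, we can convert $e$ effectively to a $Y$-c.e.\ index. Since $Y'\ge_TX^{(\omega)}$, the resulting functions satisfy the hypotheses of Lemma~\ref{L:lifting}.
\end{proof}

\section{A spectrum that no abelian group has}\label{S:cuts}

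\subsection{Construction}

Let $D$ be a dense subset of $\Q$. A \defi{listing} of $D$ is a function $f\colon\omega^2\to\Q$, nondecreasing in its second argument, such that
\[
 \{\textstyle\sup_sf(i,s):i\in\omega\}=D .
\]
Define a structure $\calA_D$ as follows. For each $q\in D$ it has infinitely many \defi{centers} of value $q$. To each center of value $q$ and each rational $r<q$, attach one leaf with label $r$. The language has a predicate for the centers, a predicate for each label, and a binary relation for attachment. The values of the centers are not in the language. This structure is automorphically nontrivial.

\begin{lemma}\label{L:listing}
We have $X\in\Spec\calA_D$ if and only if $X$ computes a listing of $D$.
\end{lemma}

\begin{proof}
Given a copy, let $f(i,s)$ be the largest label among the first $s+1$ leaves found at the $i$th center. Given a listing, create infinitely many centers for each $i$, and attach a leaf with label $r$ to each of them once we see that $r<f(i,s)$ for some $s$.
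\end{proof}

\subsection{Properties}

\begin{lemma}\label{L:trivial}
For every dense $D\subseteq\Q$, the set $\Spec\calA_D$ is $\Sigma^0_2$-trivial.
\end{lemma}

\begin{proof}
Let $S\subseteq\omega$ be a set that is not $\Sigma^0_2$. We build a listing $f$ of $D$ such that, for every $e$, the set $S$ differs from
\[
 S_e^f=\{n:\Phi_e^f(n,u)\text{ diverges for some }u\}.
\]
The sets $S^f_e$ are exactly the sets that are $\Sigma^0_2$ in $f$.

A \defi{piece} is a finite partial function $\sigma\colon\omega^2\to\Q$ such that each $\sigma(i,\cdot)$ is nondecreasing and is defined on an initial segment. A \defi{precondition} is a pair $(\sigma,\bar q)$, with $\bar q=(q_0,\dots,q_{k-1})\in\Q^k$ and $\sigma$ a piece, such that $i<k$ and $\sigma(i,s)<q_i$ whenever $\sigma(i,s)$ is defined. It is a \defi{condition} if all $q_i$ lie in $D$. An extension extends both $\sigma$ and $\bar q$. A sufficiently generic filter of conditions gives a listing $f$ of $D$, with $\sup_sf(i,s)=q_i$.

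Fix $e$. Say that $(\sigma,\bar q)$ \defi{blocks} $(n,u)$ if $\Phi^{\sigma'}_e(n,u)$ halts for no piece $\sigma'\supseteq\sigma$ that satisfies $\sigma'(i,s)<q_i$ for $i<k$. This is a $\Pi^0_1$ relation that does not mention $D$. Since $D$ is unbounded above, a condition that does not block $(n,u)$ extends to a condition on which the computation halts. So for generic $f$, we have $n\in S^f_e$ if and only if some condition in the filter blocks $(n,u)$ for some $u$.

For a condition $\pi$, let $S_\pi$ be the set of $n$ such that some condition extending $\pi$ blocks some $(n,u)$. We get the same set if we allow preconditions extending $\pi$. Indeed, since $D$ is dense, each new $q_i$ can be lowered to an element of $D$ that still exceeds the values of $\sigma(i,\cdot)$, and lowering $q_i$ preserves blocking. Therefore $S_\pi$ is $\Sigma^0_2$, and $S_\pi\ne S$.

If some $n$ lies in $S_\pi\setminus S$, an extension of $\pi$ ensures that $n\in S^f_e\setminus S$. Otherwise some $n$ lies in $S\setminus S_\pi$, and $\pi$ itself ensures that $n\in S\setminus S^f_e$ for generic $f$. So the conditions that ensure $S\ne S^f_e$ are dense, and a sufficiently generic $f$ is as required.
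\end{proof}

\begin{lemma}\label{L:dense set}
Let $Y=\emptyset^{(\omega)}$. There is a dense $D\subseteq\Q$ such that $D^{(\omega)}\le_TY'$ and $Y$ computes no listing of $D$.
\end{lemma}

\begin{proof}
Using $Y'$, we build the characteristic function of $D$ as a union of finite partial functions $\rho\colon\Q\to\{0,1\}$. At each step we also have finitely many \defi{forbidden} values $\alpha\in\mathbb R\cup\{+\infty\}$. Each is given as the supremum of a nonempty $Y$-c.e.\ set of rationals, and no forbidden value is ever put into $D$. For rational $q$, the statement $q\neq\alpha$ is c.e.\ in $Y'$: it says that $q<\alpha$, or that $\alpha\le r$ for some rational $r<q$. We alternate two kinds of steps.

\emph{Defeating $\Phi_e^Y$.}
Ask $Y'$ whether some $\Phi^Y_e(i,s)$ converges to a rational larger than every element put into $D$ so far. If so, fix such an $i$, and forbid the supremum of the convergent values $\Phi_e^Y(i,s)$, $s\in\omega$. This supremum has not been put into $D$. Thus $\Phi^Y_e$ will not be a listing of $D$. If the answer is no, then $\Phi_e^Y$ is not a listing of any dense set.

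\emph{Meeting or avoiding the $e$th arithmetical set $E$ of finite partial functions.}
Ask $Y$ the following arithmetical question: for every finite $F\subseteq\Q$ disjoint from the domain of $\rho$, is there an extension of $\rho$ in $E$ that gives the value $1$ to no element of $F$?

If not, find a counterexample $F$, and extend $\rho$ by the value $0$ on $F$. Then no further extension lies in $E$.

If so, there is an infinite sequence of extensions of $\rho$ in $E$ whose sets of new elements with value $1$ are pairwise disjoint. Each forbidden value occurs in at most one of these sets. So some extension in $E$ puts no forbidden value into $D$. Search for one using $Y'$, and adopt it.

The resulting function meets or avoids every arithmetical set of finite partial functions. Hence it is total, $D$ is dense, and $D$ is arithmetically generic. For such sets, arithmetical truth agrees with Cohen forcing, so $D^{(\omega)}\le_TD\oplus\emptyset^{(\omega)}$ (see \cite{Joc}). Both $D$ and $\emptyset^{(\omega)}$ are computable in $Y'$.
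\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:no jump}]
Take $D$ and $Y$ from Lemma~\ref{L:dense set}, and let $\Gamma$ be a graph with $\Spec\Gamma=\Spec\calA_D$. Suppose that this is the spectrum of an abelian group $G$. By Lemma~\ref{L:trivial}, $\Spec G$ is $\Sigma^0_2$-trivial. The set $D$ computes a listing of itself, so $D\in\Spec G$. We have $Y\ge_T\emptyset'$ and $Y'\ge_TD^{(\omega)}$, so Theorem~\ref{T:closure} gives $Y\in\Spec G$. By Lemma~\ref{L:listing}, this contradicts the choice of $D$.
\end{proof}

\section{Consequences in computable model theory}\label{S:consequences}

\subsection{Jump spectra}

\begin{theorem}\label{T:saturation}
For every automorphically nontrivial countable structure $M$, there is a torsion-free abelian group $G$ with
\[
 \Spec G=\{Y: Y'\ge_TX'\text{ for some }X\in\Spec M\}.
\]
\end{theorem}

\begin{proof}
By the two results quoted in Section~\ref{S:cmt}, there is a graph $\Gamma$ with spectrum $\{Z:Z\ge_TX'\text{ for some }X\in\Spec M\}$. Let $G=G(\Gamma)$.
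\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:jump spectra}]
Take $G$ as in Theorem~\ref{T:saturation}. Then $\Spec M\subseteq\Spec G$. Conversely, suppose that $Y'\ge_TX'$ with $X\in\Spec M$. Friedberg's jump inversion theorem, relativized to $X$, gives $X_1\ge_TX$ with $X_1'\equiv_TY'$, and $X_1\in\Spec M$.
\end{proof}

\begin{corollary}\label{C:invariant}
Let $M$ be automorphically nontrivial. If membership of $X$ in $\Spec M$ depends only on the degree of $X'$, then $\Spec M$ is the spectrum of a torsion-free abelian group.
\end{corollary}

\begin{proof}
In the preceding proof, $X_1\in\Spec M$ now implies $Y\in\Spec M$. So $\Spec G=\Spec M$.
\end{proof}

For example, the non-hyperarithmetic degrees form a spectrum \cite{GMS}, so they form the spectrum of a torsion-free abelian group. Marker and Miller \cite{MM} showed that the spectra of countable differentially closed fields of characteristic $0$ are the sets $\{X:X'\in\Spec\Gamma\}$ with $\Gamma$ automorphically nontrivial. By Theorem~\ref{T:one jump}, all of these are spectra of torsion-free abelian groups.

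\subsection{Completeness}

\begin{corollary}
There is a field of characteristic $0$ whose spectrum is not the spectrum of any abelian group. The class of countable abelian groups is not complete in the sense of \cite{HKSS}, even if finitely many constants may be added to the language.
\end{corollary}

\begin{proof}
By the main theorem of \cite{MPSS}, every automorphically nontrivial countable structure has the same spectrum as some field of characteristic $0$. Apply this to $\calA_D$. Adding finitely many constants to a structure does not change its spectrum.
\end{proof}

This proof of incompleteness is independent of any statement about the computable dimension of abelian groups.

\appendix
\section{Facts about abelian groups}

\begin{lemma}\label{L:split}
Let $B$ be a finitely generated group that embeds in $G$, and let $\bar b$ be a tuple in $B$. Let $B^\circ$ be the subgroup of elements of finite order modulo $\la\bar b\ra$. Then $B=B^\circ\oplus F$ with $F$ free, and every embedding $\iota\colon B^\circ\to G$ extends to an embedding of $B$. If $b\in F$ is primitive and $g\in G$ has infinite order modulo $\iota(B^\circ)$, the extension can be chosen to send $b$ to $g$.
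\end{lemma}

\begin{proof}
The quotient $B/B^\circ$ is finitely generated and torsion-free, so it is free, and $B^\circ$ has a free complement $F$. A primitive element of $F$ is part of a basis. The torsion-free rank of $G$ is at least that of $B$. So we can send a basis of $F$ to elements that are linearly independent modulo $\iota(B^\circ)$, beginning with $g$ if $g$ is given.
\end{proof}

\begin{lemma}\label{L:QE}
Let $\bar c$ and $\bar d$ be tuples in $G$ that satisfy the same conditions $t(\bar x)=0$ and $t(\bar x)\in q^jG$, where $t$ ranges over integer linear forms and $q^j$ over prime powers. Then $T(\bar c)=T(\bar d)$.
\end{lemma}

\begin{proof}
By Szmielew's theorem \cite[\S A.2]{Hod}, every first-order formula is equivalent in $G$ to a Boolean combination of these conditions. So $\bar c$ and $\bar d$ satisfy the same formulas.

Let $(B,\bar b)\in T(\bar c)$. The torsion subgroup of $B$ is finite. Hence the existence of a homomorphism $B\to G$ that is injective on the torsion subgroup and sends $\bar b$ to a given tuple is first-order. So there is such a homomorphism $\iota$ with $\iota(\bar b)=\bar d$. It is injective on $\la\bar b\ra$, because $\bar c$ and $\bar d$ satisfy the same equations. An element of $B^\circ$ in its kernel therefore has finite order, and so is zero. Lemma~\ref{L:split} now gives $(B,\bar b)\in T(\bar d)$. The reverse inclusion follows by symmetry.
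\end{proof}

\begin{lemma}\label{L:roots}
Let $C=\la\bar c\ra\subseteq G$, let $c\in C$, and let $p$ be prime. Put $\Sigma=\{a\in G\setminus C:pa=c\}$.
\begin{enumerate}[\upshape (a)]
\item Fix $k\ge0$ and $z\in C$. The set $T(\bar c,a)$ is the same for all $a\in\Sigma$ with $a\in z+p^kG$ and $a\notin C+p^{k+1}G$.
\item The elements $a\in\Sigma$ that lie in $\bigcap_k(C+p^kG)$ give only finitely many sets $T(\bar c,a)$.
\end{enumerate}
Every element of $\Sigma$ is covered by \textup{(b)} or by some instance of \textup{(a)}.
\end{lemma}

\begin{proof}
We claim that, for $a\in\Sigma$, the set $T(\bar c,a)$ is determined by
\[
 N(a)=\{(j,y)\in\omega\times C:a-y\in p^jG\}.
\]
Using $pa=c$, any linear form in $(\bar c,a)$ can be rewritten as $y+ia$, where $y\in C$ and $0\le i<p$ do not depend on $a$. For $i=0$, nothing about this element depends on $a$. Suppose that $i\ne0$. Then $y+ia\ne0$, since $a\notin C$. For a prime $q\ne p$, the element $y+ia$ lies in $q^jG$ if and only if $p(y+ia)=py+ic$ does. Finally, if $ii'\equiv1\pmod{p^j}$, then $y+ia\in p^jG$ if and only if $i'y+a\in p^jG$. The claim now follows from Lemma~\ref{L:QE}.

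In case (a), we have $(j,y)\in N(a)$ if and only if $j\le k$ and $z-y\in p^jG$. This does not depend on $a$.

In case (b), choose $z_k\in C$ with $a-z_k\in p^kG$ for each $k$. The sequence $(z_k)$ defines an element $\hat a$ of
\[
 \widehat C=\varprojlim_k\, C/(C\cap p^kG).
\]
This element determines $N(a)$, and $p\hat a$ is the image of $c$. The group $\widehat C$ is a quotient of $\varprojlim C/p^kC$, so it is a finitely generated module over the $p$-adic integers. Its $p$-torsion subgroup is therefore finite, and there are only finitely many possibilities for $\hat a$.
\end{proof}

\end{document}
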